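\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\conv}{conv}

\title[Volumes of Sasaki-Einstein manifolds]{On the algebraic numbers occurring as\\ volumes of Sasaki-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25 (Primary) 14M25, 14B05, 14G12 (Secondary)}
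\keywords{Sasaki-Einstein manifold, volume minimisation, Reeb vector field, torus action, local volume}

\begin{document}
\begin{abstract}
We prove a converse to the algebraicity theorem of Martelli, Sparks and Yau. In every odd dimension at least $7$, each positive real algebraic number is a rational multiple of the normalised volume of a simply connected Sasaki-Einstein manifold. In the same dimensions we obtain irregular Sasaki-Einstein manifolds of rational normalised volume. The converse fails in dimension $5$, where we show that all other real Galois conjugates of the normalised volume are negative.
\end{abstract}

\maketitle

\section{Introduction}

A compact connected Riemannian manifold $S$ of dimension $2n-1$ is called \emph{Sasaki-Einstein} if its metric cone is K\"ahler and Ricci-flat. The complex structure $J$ and the radial coordinate $r$ of the cone determine the \emph{Reeb vector field} $\xi=J(r\partial_r)$. This is a Killing field on $S$, so the closure of its flow is a compact torus $T$. The dimension of $T$ is the \emph{rank} of $S$. One calls $S$ \emph{quasi-regular} if the rank is one and \emph{irregular} otherwise. We are concerned with the following two invariants.

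\begin{definition}
The \emph{normalised volume} of $S$ is $\nu(S)=\vol(S)/\vol(S^{2n-1})$, where $S^{2n-1}$ is the unit sphere. We write $K(S)\subset\RR$ for the field generated by the coordinates of $\xi$ with respect to an isomorphism $T\cong(\RR/2\pi\ZZ)^{\dim T}$.
\end{definition}

Martelli, Sparks and Yau characterised $\xi$ as the minimum of a rational function with rational coefficients, and deduced the following.

\begin{theorem}[\cite{MSY08}]\label{thm:msy}
The field $K(S)$ is a number field and contains $\nu(S)$.
\end{theorem}

In the quasi-regular case $\nu(S)$ is rational. The first irregular examples \cite{GMSW} have quadratic irrational volumes, and quartic ones appear in \cite{CLPP}. In \cite[(1.19)]{MSY08} it was conjectured that the degree of $\nu(S)$ is always $(n-1)^{\dim T-1}$. This would restrict the possible volumes severely, and for $n\geq 3$ it would imply that the volume detects irregularity. The recent preprint \cite{Deg} shows that the formula fails in dimension $5$. It exhibits an example of rank two and degree three, proves that the degree is unbounded among toric $5$-manifolds of rank three, and finds the largest degree for toric $5$-manifolds with given second Betti number.

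Here we ask which algebraic numbers occur. In a fixed dimension the normalised volumes accumulate only at $0$ by \cite{XZ24}, so a converse to Theorem~\ref{thm:msy} can hold only up to rational factors. From dimension $7$ on it does hold, and the field $K(S)$ can be prescribed as well.

\begin{theorem}\label{thm:main}
Let $n\geq4$, let $K\subset\RR$ be a number field and let $\alpha\in K$ be positive. Then there are simply connected toric Sasaki-Einstein manifolds $S$ of dimension $2n-1$, with arbitrarily large second Betti number, such that
\[K(S)=K\qquad\text{and}\qquad\nu(S)\in\QQ\cdot\alpha.\]
They have rank two if $K\neq\QQ$.
\end{theorem}

Since $\alpha$ need not generate $K$, the degree of the volume can also be smaller than the conjectured one.

\begin{corollary}\label{cor:rational}
In every odd dimension at least $7$, each positive integer is the degree of $\nu(S)$ for some Sasaki-Einstein manifold $S$ of rank two. In particular, there are irregular Sasaki-Einstein manifolds with rational normalised volume in all these dimensions.
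\end{corollary}

In dimension $5$ we find an obstruction. It does not require $S$ to be toric.

\begin{theorem}\label{thm:five}
Let $S$ be a Sasaki-Einstein $5$-manifold. Every embedding $K(S)\to\RR$ other than the inclusion sends $\nu(S)$ to a negative number. Moreover, the degree $[K(S):\QQ(\nu(S))]$ is odd, and $\nu(S)$ is the only positive root of its minimal polynomial.
\end{theorem}

For example, no rational multiple of $2+\sqrt2$ occurs in dimension $5$. Both theorems carry over to the local volume of klt singularities, which was introduced in \cite{Li} and is an algebraic number by \cite{XZ25}.

\begin{corollary}\label{cor:sharp}
For $n\geq3$ the following are equivalent.
\begin{enumerate}
\item Every positive real algebraic number is a rational multiple of the normalised volume of a Sasaki-Einstein manifold of dimension $2n-1$.
\item Every positive real algebraic number is a rational multiple of the local volume of a klt singularity of dimension $n$.
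\item $n\geq4$.
\end{enumerate}
\end{corollary}

Two things have to be overcome in the proof of Theorem~\ref{thm:main}. First, every Galois conjugate of $\xi$ must be a critical point of the volume function, with a prescribed critical value. Second, $S$ has to be a manifold rather than an orbifold, and this is a condition at every prime. We work with a family of polytopes in which the first requirement cuts out a quadric and the second, for almost all primes, fails only in codimension two.

Section~\ref{sec:toric} recalls the description of toric Sasaki-Einstein manifolds by polytopes and introduces this family. Theorem~\ref{thm:main} is proved in Section~\ref{sec:construction}. Section~\ref{sec:five} contains the proofs of Theorem~\ref{thm:five} and Corollary~\ref{cor:sharp}. The appendix solves an interpolation problem for concave functions which is needed in Section~\ref{sec:construction}.

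\section{Combinatorial description of toric Sasaki-Einstein manifolds}
\label{sec:toric}

Consider a simple polytope
\[P=\{u\in\RR^{n-1}\mid 1+\langle v,u\rangle\geq0\text{ for all }v\in\V\},\]
where $\V\subset\QQ^{n-1}$ has one element for each facet. We refer to these elements as the \emph{normals}. Let $L\subset\QQ^n$ be the lattice generated by the vectors $(1,v)$. We call $P$ \emph{good} if, for every vertex, the $n-1$ vectors $(1,v)$ of the facets through that vertex are part of a basis of $L$. Equivalently, they are linearly independent in $L/pL$ for every prime $p$. In this case the cone spanned by all $(1,v)$ defines an affine Gorenstein toric variety which is smooth away from its fixed point. Let $S_P$ be the link of this point. The function
\[V_P(\tau)=\int_P(1+\langle\tau,u\rangle)^{-n}\,du\]
is strictly convex on the interior of $\conv\V$ and has a unique minimum $\tau_P$ there.

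\begin{theorem}[\cite{Ler,MSY06,FOW,CFO}]\label{thm:toric}
Let $P$ be good. Then $S_P$ is simply connected and $b_2(S_P)=|\V|-n$. It carries a toric Sasaki-Einstein metric with Reeb vector $n\cdot(1,\tau_P)\in L\otimes\RR$, and
\[\nu(S_P)=\frac{(n-1)!}{n^n}\cdot\covol(L)\cdot V_P(\tau_P).\]
\end{theorem}

The covolume of $L$ is rational, so $\nu(S_P)\in\QQ\cdot V_P(\tau_P)$. The field $K(S_P)$ is generated by the coordinates of $\tau_P$.

\begin{example}[The manifold $Y^{2,1}$]\label{exp:running}
Let $n=3$ and $P=\{(s,x)\mid |s|\leq1,\ |x|\leq2+s\}$. The normals are $(\pm1,0)$ and $(\frac12,\pm\frac12)$. This polygon is good and $\covol(L)=\frac12$. By symmetry $\tau_P=(t,0)$, and
\[V_P(t,0)=\frac{4(2-t)}{(1-t^2)^2}.\]
The critical points of this function are the roots of $3t^2-8t+1$. The root in $(-1,1)$ is $(4-\sqrt{13})/3$, and we recover the value $\nu=(46+13\sqrt{13})/324$ from \cite{GMSW}.
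\end{example}

For the rest of this section and for the next one we fix $n\geq4$, $K$ and $\alpha$ as in Theorem~\ref{thm:main} and put $d=[K:\QQ]$. For a field $F\supset\QQ$ we set
\[K_F=K\otimes_\QQ F,\qquad W_F=K_F^2\,/\,F\cdot(\alpha,0).\]
The space $W_F$ has dimension $2d-1$. An element $t\in K_\RR$ has $d$ \emph{conjugates} in $\CC$, one for each embedding of $K$. The one belonging to the inclusion $\iota\colon K\to\RR$ is denoted by $t_\iota$.

Let $k>0$ be divisible by $4$ and let $m\geq0$ be even. Put
\[\rho_i=(i,1)\quad(0\leq i\leq k),\qquad\rho_{k+1}=(1,0).\]
Indices are read modulo $k+2$. Any two vectors $\rho_i,\rho_{i+1}$ form a basis of $\ZZ^2$. We set $m_j=1$ for odd $j<k$ and $m_{k+1}=m$.

\begin{definition}
A \emph{datum} $D$ over $F$ consists of an element $t\in K_F$, of $b,c\in F$, where $c=0$ if $n$ is even, and of points $(z_{jl},\mu_{jl})\in F^2$ for odd $j$ and $0\leq l\leq m_j$. The \emph{$j$-th chain} of $D$ is the sequence
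\[(b,0),\ (z_{j0},\mu_{j0}),\ \dots,\ (z_{jm_j},\mu_{jm_j}),\ (-b,0).\]
\end{definition}

The data form an $F$-vector space. Wherever the expressions make sense we put
\begin{gather*}
w(s)=1+cs,\qquad h_{jl}(s)=\frac{1+z_{jl}s}{\mu_{jl}},\qquad
\Delta_{jl}=z_{jl}\mu_{j,l-1}-z_{j,l-1}\mu_{jl},\\
s_{jl}=\frac{\mu_{jl}-\mu_{j,l-1}}{\Delta_{jl}},\qquad
\Theta_j=\mu_{j0}\,\mu_{jm_j}\prod_{l=1}^{m_j}\Delta_{jl}.
\end{gather*}
The functions $h_{j,l-1}$ and $h_{jl}$ agree at $s_{jl}$.

In addition to $D$ we have variables $H=(H_0,H_2,\dots,H_k)$, one for each even index. Suppose that $D$ and $H$ are real. We put $h_i=H_i$ for even $i$ and $h_j=\min_l h_{jl}$ for odd $j$, and we abbreviate $g=h_{k+1}$. The pair $(D,H)$ is called \emph{admissible} if
\begin{enumerate}
\item $b>|c|$ and all $\mu_{jl}$ are positive,
\item for each odd $j$ the slopes of the $h_{jl}$ decrease strictly with $l$, and we have $-1/b<s_{j1}<\dots<s_{jm_j}<1/b$,
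\item on $[-1/b,1/b]$ we have $h_0+h_k>kg$ and
\[-g<h_1-h_0<h_2-h_1<\dots<h_k-h_{k-1}<g.\]
\end{enumerate}
These conditions are open. An admissible pair defines a polytope $P(D,H)$ in the coordinates $(s,x,y_1,\dots,y_{n-4})\in\RR\times\RR^2\times\RR^{n-4}$ by
\[|s|\leq1/b,\qquad|\langle\rho_i,x\rangle|\leq h_i(s)\quad(0\leq i\leq k+1),\qquad
|y_1|\leq w(s),\qquad|y_l|\leq1\quad(l\geq2).\]
For $n=4$ there are no coordinates $y_l$.

Condition (3) says that for every $s$ the inequalities for $x$ define a centrally symmetric polygon with exactly $2(k+2)$ edges. Indeed, its upper boundary is the graph of $x_1\mapsto\min_{i\leq k}(h_i-ix_1)$ over $[-g,g]$, which breaks at the points $h_{i+1}-h_i$, and its vertical edges have length $h_0+h_k-kg$. Integration gives the area
\begin{equation}\label{eq:area}
\begin{split}
a&=2(h_0+h_k)g-kg^2-\sum_{i=0}^{k-1}(h_{i+1}-h_i)^2\\
&=\sum_{j\text{ odd}}\Big(2(H_{j-1}+H_{j+1})h_j-k_jh_j^2\Big)-q(H),
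\end{split}
\end{equation}
where $k_j=2$ for $j<k$, $k_{k+1}=k$, and
\[q(H)=H_0^2+2H_2^2+\dots+2H_{k-2}^2+H_k^2.\]

Even and odd indices alternate along the boundary of the polygon. It follows that $P(D,H)$ is simple. For $n=4$, up to the symmetry $x\mapsto-x$, the three normals at any vertex have the form
\begin{equation}\label{eq:triple}
(z,\mu\rho_j),\qquad(z',\mu'\rho_j),\qquad(0,\pm\rho_i/H_i),
\end{equation}
where $j$ is odd, $i=j\pm1$, and $(z,\mu)$, $(z',\mu')$ are consecutive points of the $j$-th chain. For $n>4$ the normals at a vertex are such a triple, extended by zeros, together with one of $(c,0,\pm e_1)$ and one of $(0,0,\pm e_l)$ for each $l\geq2$.

Next we write down the equation which prescribes the Reeb vector and the volume. Let $f$ be a function on $[-1/b,1/b]$ given by polynomials $f_0,\dots,f_r$ of degree at most $2$ on the intervals cut out by breakpoints $\sigma_1<\dots<\sigma_r$. For $|\tau|<b$ put
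\[\hat f(\tau)=\int_{-1/b}^{1/b}f(s)\,w(s)\,(1+\tau s)^{-n}\,ds.\]
The products $wf_l$ have degree at most $n-2$. For a polynomial $\varphi$ of degree at most $n-2$ the function
\[I(\varphi;\sigma,\tau)=\sum_{e=0}^{n-2}\frac{(n-2-e)!}{(n-1)!}\cdot
\frac{\varphi^{(e)}(\sigma)}{\tau^{e+1}(1+\tau\sigma)^{n-1-e}}\]
has $\sigma$-derivative $-\varphi(\sigma)(1+\tau\sigma)^{-n}$. Hence $\hat f$ extends to the rational function
\begin{equation}\label{eq:closed}
\hat f(\tau)=I(wf_0;-\tfrac1b,\tau)-I(wf_r;\tfrac1b,\tau)+\sum_{l=1}^rI\big(w(f_l-f_{l-1});\sigma_l,\tau\big).
\end{equation}
Its poles are among the points $\pm b$ and $-1/\sigma_l$. If no conjugate of $t$ is one of these points, we define
\[E(f)=\big[(\hat f(t),\hat f'(t))\big]\in W_\RR.\]

The first two terms of \eqref{eq:closed} extend regularly to $b=0$ and vanish there, because
\[\frac{\varphi^{(e)}(\pm1/b)}{(1\pm\tau/b)^{n-1-e}}=\frac{b^{\,n-1-e}\varphi^{(e)}(\pm1/b)}{(b\pm\tau)^{n-1-e}}\]
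and the numerator on the right is a polynomial divisible by $b$. Call a datum over $F$ \emph{regular} if all $\mu_{jl}$ and $\Delta_{jl}$ are non-zero and $t$, $t\pm b$ and all $1+ts_{jl}$ are units of $K_F$. We allow $b=0$. For regular data we use \eqref{eq:closed} as the definition of $E(1)$, $E(h_j)$ and $E(h_j^2)$ in $W_F$. Put
\begin{equation}\label{eq:E}
E(D,H)=E_0+\Lambda(H)-q(H)\,\omega,
\end{equation}
where
\[E_0=-\sum_{j\text{ odd}}k_jE(h_j^2),\qquad
\Lambda(H)=2\sum_{j\text{ odd}}(H_{j-1}+H_{j+1})E(h_j),\qquad\omega=E(1).\]
This is a rational map over $\QQ$, defined whenever $D$ is regular. By \eqref{eq:area} it equals $E(a)$ for admissible pairs.

We will need a supply of independent vectors in $W_\RR$. Let $\kappa_\sigma(s)=\max\{s-\sigma,0\}$. This function has the pieces $0$ and $s-\sigma$ and the breakpoint $\sigma$.

\begin{lemma}\label{lem:indep}
Fix real $b$, $c$ and an element $t\in K_\RR$ with distinct conjugates, such that $t\pm b$ are units. Then an affine hyperplane of $W_\RR$ contains $E(\kappa_\sigma)$ for only finitely many $\sigma$.
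\end{lemma}

\begin{proof}
The pair $(\hat\kappa_\sigma(t),\hat\kappa'_\sigma(t))$ is a rational function of $\sigma$ with second derivative
\[w(\sigma)\cdot\big((1+t\sigma)^{-n},\,-n\sigma(1+t\sigma)^{-n-1}\big).\]
If the claim failed, a non-zero linear form on $K_\RR^2$ would annihilate this derivative identically. This would be a non-trivial linear relation between the functions $(1+\tau\sigma)^{-n}$ and $\sigma(1+\tau\sigma)^{-n-1}$, where $\tau$ runs through the conjugates of $t$. For $\tau\neq0$ these two functions have poles of different orders at $-1/\tau$, and for $\tau=0$ they are $1$ and $\sigma$. So there is no such relation.
\end{proof}

It remains to discuss when $P(D,H)$ is good. We call a datum over $\QQ$ \emph{primitive} if $b$, $c$ and all $z_{jl}$, $\mu_{jl}$ are integers, all $b\Theta_j$ are non-zero, and the difference of any two consecutive points of a chain is a primitive vector of $\ZZ^2$. Note that the determinant of two consecutive points of the $j$-th chain divides $b\Theta_j$.

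Let $D$ be primitive, let $p$ be a prime and let $H$ have coordinates in $\QQ_p^*$. Consider the lattice
\[\Gamma=\ZZ_p\oplus\Big(\ZZ_p^2+\sum_{i\text{ even}}\ZZ_p\cdot\rho_i/H_i\Big)\subset\QQ_p^3.\]
We say that $H$ is \emph{$p$-good} if every triple \eqref{eq:triple}, for both signs, is affinely independent in $\Gamma/p\Gamma$. This is an open condition, since it is unchanged when the $H_i$ are multiplied by elements of $1+p\ZZ_p$.

\begin{proposition}\label{prop:reduction}
Let $D$ be a regular primitive datum with $\QQ(t)=K$ and $|t_\iota|<b$. Let $H$ be a rational solution of $E(D,H)=0$ such that $(D,H)$ is admissible and $H$ is $p$-good for all $p$. Then $P=P(D,H)$ is good, $K(S_P)=K$ and $\nu(S_P)\in\QQ\alpha$. The rank of $S_P$ is two if $K\neq\QQ$.
\end{proposition}

\begin{proof}
The lattice $L$ is contained in $\ZZ_p\oplus\Gamma\oplus\ZZ_p^{n-4}$. By our description of the normals, the vectors $(1,v)$ at a vertex are linearly independent modulo $p$ in the larger lattice. Hence they are so in $L/pL$, and $P$ is good.

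The polytope is invariant under $(s,x,y)\mapsto(s,-x,-y)$. By uniqueness $\tau_P$ lies on the first coordinate axis (compare \cite[Section~4]{CS} for the same reduction in the case of soliton vector fields). There we have $V_P(\tau,0,0)=2^{n-4}\hat a(\tau)$ for $|\tau|<b$. The equation $E(a)=0$ in $W_\QQ$ means that $\hat a'(t)=0$ and $\hat a(t)\in\QQ\alpha$. By convexity $\tau_P=(t,0,0)$, and Theorem~\ref{thm:toric} gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem:good}
Let $D$ be primitive. There is a finite set $\Sigma\subset\QQ$, containing $0$ and depending only on $D$, such that $H$ is $p$-good in each of the following cases.
\begin{enumerate}
\item We have $|H_i|_p\geq1$ for all $i$, and $|H_{j-1}|_p=|H_{j+1}|_p=1$ whenever $p$ divides $b\Theta_j$.
\item The prime $p$ is sufficiently large in terms of $D$, one coordinate $H_{i_0}$ lies in $p\ZZ_p$, and the others lie in $\ZZ_p$ and are not congruent modulo $p$ to an element of $\Sigma$.
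\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\Gamma=\ZZ_p^3$. The first two points of \eqref{eq:triple} reduce to distinct points of the plane spanned by $(1,0)$ and $(0,\rho_j)$. If $H_i$ is a unit, the third point reduces to a point outside this plane. Otherwise it reduces to $0$. But then $p\nmid b\Theta_j$, so the first two points are linearly independent modulo $p$.

In the second case the second summand of $\Gamma$ has the basis $(1,0)$, $\rho_{i_0}/H_{i_0}$. In this basis $\rho_l$ reduces to $(d_l,0)$, where $d_l=l-i_0$ for $0\leq l\leq k$ and $d_{k+1}=1$. If $i=i_0$, then $d_j=\pm1$ and the triple reduces to
\[(z,\mu d_j,0),\qquad(z',\mu'd_j,0),\qquad(0,0,\pm1).\]
These points are affinely independent. If $i\neq i_0$, the third point reduces to $(0,\pm d_i/H_i,0)$ instead. The three points are then collinear exactly when
\[d_j(z\mu'-z'\mu)\,H_i\equiv\pm d_i(z-z')\pmod p.\]
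The integer $d_j(z\mu'-z'\mu)$ is non-zero, as $j$ is odd and $i_0$ is even. So it suffices to let $\Sigma$ consist of $0$ and the finitely many quotients $\pm d_i(z-z')/(d_j(z\mu'-z'\mu))$, and to exclude the primes dividing one of the integers $d_j(z\mu'-z'\mu)$.
\end{proof}

\section{Construction}
\label{sec:construction}

We produce a pair $(D,H)$ as in Proposition~\ref{prop:reduction} in four steps.
\begin{enumerate}
\item[(i)] Find an open cone of real data for which $E(D,H)=0$ has an admissible solution.
\item[(ii)] Choose a primitive datum in this cone such that there are solutions in $p$-adic units for all $p$ dividing $b$.
\item[(iii)] Show that for this datum the solutions form a smooth quadric, which has a $p$-good point for every $p$.
\item[(iv)] Find a single rational point of the quadric which meets all these local conditions.
\end{enumerate}
The first step rests on the following lemma, which is proved in Appendix~\ref{sec:interpolation}.

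\begin{lemma}\label{lem:interpolation}
Let $b=1$. There are $c\in(-1,1)$, with $c=0$ for even $n$, an element $t\in K_\RR$, and a positive concave piecewise affine function $g$ on $[-1,1]$ with an even number of breakpoints, such that the following holds.
\begin{enumerate}
\item The conjugates of $t$ are distinct, $|t_\iota|<1$, and $1+t\sigma$ is a unit for $\sigma=\pm1$ and for every breakpoint $\sigma$ of $g$.
\item $E(g)=0$.
\item $E(\G)=W_\RR$, where $\G$ is the space of continuous piecewise affine functions whose breakpoints are among those of $g$.
\end{enumerate}
\end{lemma}

From now on $m$ is the number of breakpoints of this function, and $k\geq8d+8$ is any multiple of $4$.

\begin{proposition}\label{prop:real}
There is a non-empty open set $\Omega$ of real data, stable under positive scaling, such that every $D\in\Omega$ has the following properties.
\begin{enumerate}
\item $D$ is regular, the conjugates of $t$ are distinct, $|t_\iota|<b$ and $\omega\neq0$.
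\item There is an admissible pair $(D,H)$ with $E(D,H)=0$, at which any $2d-1$ of the vectors $\partial E/\partial H_i$, $i=2,4,\dots,k-2$, are linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $b=1$ and $c,t,g$ from Lemma~\ref{lem:interpolation}. Choose $\varepsilon,\eta>0$ with $k\varepsilon<\min g$ and $4\eta<\varepsilon$. For $0\leq i\leq k$ put
\[h_i=R+\tfrac12\varepsilon i^2\quad(i\text{ even}),\qquad
h_i=R+\tfrac12\varepsilon i^2-\eta\kappa_{\sigma_i}\quad(i\text{ odd}).\]
Here $R$ is large, and the points $\sigma_i\in(-1,1)$, with $1+t\sigma_i$ a unit, are still to be chosen. Since $h_{i+1}-h_i$ differs from $\varepsilon(i+\frac12)$ by less than $\varepsilon/2$, condition (3) of admissibility holds for large $R$. Every affine piece of a positive concave function on $[-1,1]$ is positive at $0$, so it has the form $(1+zs)/\mu$ with $\mu>0$. Thus our functions come from an admissible pair.

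For $i=2,4,\dots,k-2$ we get from \eqref{eq:area}
\[\frac{\partial E}{\partial H_i}=2E(h_{i-1}+h_{i+1}-2h_i)
=2\varepsilon E(1)-2\eta E(\kappa_{\sigma_{i-1}})-2\eta E(\kappa_{\sigma_{i+1}}).\]
These vectors depend neither on $R$ nor on $g$. By Lemma~\ref{lem:indep} we can choose $\sigma_1,\sigma_3,\dots$ successively so that none of the vectors lies in the span of $2d-2$ or fewer of its predecessors. Then any $2d-1$ of them are independent.

Now let $g$ vary in $\G$. By \eqref{eq:area} the difference $a-4Rg$ does not depend on $R$. Hence
\[\frac{E(a)}{4R}=E(g)+\frac1R\,Q(g)\]
for a fixed polynomial map $Q\colon\G\to W_\RR$. By Lemma~\ref{lem:interpolation} and the implicit function theorem, this expression has a zero which tends to the original $g$ as $R\to\infty$. For large $R$ we obtain an admissible pair as in (2).

The coefficients in \eqref{eq:E} depend continuously on the datum near this pair, and the differential of $E$ with respect to $H$ is surjective. So (2) holds for all nearby data. Property (1) holds on a dense open subset of them, since we only have to keep $t_\iota$ away from $0$ and from the critical point of the strictly convex function $\hat 1$.

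Finally, let $\lambda>0$. Passing from $(D,H)$ to $(\lambda D,H/\lambda)$ rescales the coordinates $s$ and $x$ by $1/\lambda$, and it multiplies the two components of $E$ by $\lambda^{-3}$ and $\lambda^{-4}$. Properties (1) and (2) are therefore preserved under scaling.
\end{proof}

For the second step we approximate $p$-adically a degenerate datum, at which all terms of \eqref{eq:E} cancel.

\begin{proposition}\label{prop:integral}
There is a primitive datum $D\in\Omega$ such that
\begin{enumerate}
\item a prime which does not divide $b$ divides at most one of the $\Theta_j$,
\item for every prime $p$ dividing $b$ the equation $E(D,H)=0$ has a solution with all $H_i\in\ZZ_p^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define a datum $D^0$ as follows. Let $b=c=0$ and let $t$ be a positive primitive element of $K$. For $0\leq l<k/4$ choose odd positive integers $z_l$, and let the inner points of the chains be
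\begin{align*}
&(0,1),\ (z_l,2)&&\text{for }j=4l+1,\\
&(z_l,2),\ (0,1)&&\text{for }j=4l+3,\\
&(0,1),\ (1,2),\ (0,1),\ \dots,\ (1,2),\ (0,1)&&\text{for }j=k+1.
\end{align*}
The last line uses that $m$ is even. The breakpoints are $1/z_l$ in the first two lines and $1$ in the third, so $D^0$ is regular. Consecutive points of each chain, including the end points $(0,0)$, differ by primitive vectors.

As $b=0$, only the sum over the breakpoints survives in \eqref{eq:closed}. This gives $\omega=0$ and
\[E(h_{k+1}^e)=0,\qquad E(h_{4l+3}^e)=-E(h_{4l+1}^e)\qquad(e=1,2).\]
Hence $E(D^0,H)$ vanishes at $H=(1,\dots,1)$, and its differential with respect to $H$ is $\Lambda$. The coefficient of $H_0$ in $\Lambda$ is $2E(h_1)$, and for $0<l<k/4$ the coefficient of $H_{4l}$ is $2E(h_{4l+1})-2E(h_{4l-3})$. So the image of $\Lambda$ contains all the vectors
\[E(h_{4l+1})=\tfrac12z_l\,E(\kappa_{1/z_l}).\]
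Since $k/4\geq2d$, Lemma~\ref{lem:indep} allows us to choose the $z_l$ such that $\Lambda$ is surjective. By the $p$-adic implicit function theorem, for every prime $p$ and every datum over $\QQ_p$ close enough to $D^0$ there is a solution of $E=0$ in units.

Consider now $D(N)=D^0+ND^1$, where $D^1\in\Omega$ is a general rational datum. Scaling $D^1$, we may assume that its entries other than $t$ are integers. We need two properties of a general $D^1$.

First, the difference of two consecutive points in a chain of $D(N)$ has the form $v^0+Nv^1$ with $v^0$ primitive, and for general $D^1$ all the determinants $\det(v^0,v^1)$ are non-zero.

Second, the polynomials $\Theta_j(D(N))\in\ZZ[N]$ have non-zero pairwise resultants. Indeed, the $j$-th polynomial depends only on the inner points of the $j$-th chain of $D^1$. Its leading coefficient is $\Theta_j(D^1)\neq0$, and its roots are non-zero since $\Theta_j(D^0)\neq0$. Multiplying those inner points by $\lambda$ divides the roots by $\lambda$. So no resultant vanishes identically as a polynomial in $D^1$.

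Let $N_0\geq2$ be a common multiple of these determinants, these resultants and the entry $b$ of $D^1$. Put $D=D(N)$, where $N$ is a high power of $N_0$. Then $D\in\Omega$, because $D/N$ is close to $D^1$. The primes dividing the entry $b$ of $D$ are exactly those dividing $N_0$. For each of them $D$ is $p$-adically close to $D^0$, which gives (2). A common prime factor of two of the $\Theta_j$ divides their resultant, which gives (1). A prime dividing both coordinates of $v^0+Nv^1$ would divide $\det(v^0,v^1)$, hence $N$, hence both coordinates of $v^0$. This is impossible, so $D$ is primitive.
\end{proof}

The last step uses a form of weak approximation which avoids a subset of codimension two modulo all large primes. Statements of this kind are known as arithmetic purity; see \cite{BHB} for quadrics. We include a direct proof of the version we need.

\begin{lemma}\label{lem:quadric}
Let $X$ be a smooth quadric hypersurface of dimension at least $3$ in a linear subspace of $\PP^r_\QQ$. Let $X^\circ\subset X$ be dense and open, and let $Z\subset\PP^r_\QQ$ be closed with $\dim(Z\cap X)\leq\dim X-2$. For each $p\leq\infty$ let $U_p\subset X(\QQ_p)$ be non-empty and open. Assume that for almost all $p$ the set $U_p$ contains every point of $X^\circ(\QQ_p)$ whose reduction modulo $p$ does not lie on the reduction of $Z$. Then some point of $X^\circ(\QQ)$ lies in all $U_p$.
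\end{lemma}

\begin{proof}
By the Hasse-Minkowski theorem \cite[Chapter~IV]{Se} the quadric has a rational point. So it is a smooth rational variety and satisfies weak approximation. Choose $x_0\in X^\circ(\QQ)\setminus Z$ in $U_\infty$. It lies in $U_p$ for almost all $p$. Then choose $x_1\in X^\circ(\QQ)\setminus Z$, outside the tangent hyperplane at $x_0$, such that $x_1\in U_p$ for the finitely many $p$ with $x_0\notin U_p$.

The line through $x_0$ and $x_1$ meets $X$ only in these two points. Inside the span of $X$, the planes containing this line form a projective space of dimension $\dim X-1$. Those which meet $Z\cap X$ form a subset of smaller dimension. Hence a general rational plane through the line cuts out a smooth conic $C\cong\PP^1_\QQ$ which is disjoint from $Z$.

By the Nullstellensatz, $C$ and $Z$ stay disjoint modulo almost all primes. So $(C\cap X^\circ)(\QQ_p)\subset U_p$ outside a finite set of places. At each of the remaining places $U_p\cap C(\QQ_p)$ is non-empty, as it contains $x_0$ or $x_1$. Weak approximation on $C$ now yields the required point.
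\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $D$ as in Proposition~\ref{prop:integral}. The conjugates of $t$ are distinct, so $\QQ(t)=K$. By \eqref{eq:E}, the solutions of $E(D,H)=0$ lie in the rational affine subspace
\[A=\{H\mid E_0+\Lambda(H)\equiv0\bmod\omega\}.\]
Modulo $\omega$, the vector $\partial E/\partial H_i$ is the coefficient of $H_i$ in $\Lambda$. By Proposition~\ref{prop:real} and our choice of $k$, these coefficients span $W_\QQ/\QQ\omega$ even after any three of them are removed. It follows that
\begin{equation}\label{eq:three}
\text{any three coordinates $H_i$ can be prescribed arbitrarily on $A$,}
\end{equation}
and that $\dim A=k/2+1-(2d-2)\geq7$.

On $A$ the equation reads $q(H)=\ell(H)$ for an affine function $\ell$. As $q$ is positive definite, we can complete the square and write it as $q(H-H^*)=\gamma$ with $H^*\in A$ and $\gamma\in\QQ$. By Proposition~\ref{prop:real} there is a real solution at which $E$ is a submersion. So there is more than one real solution, and $\gamma\neq0$. Hence the projective closure $X$ of the solution set is a smooth quadric in the projective closure $\bar A$ of $A$. We denote the homogenising coordinate by $H_\infty$.

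Let $X^\circ\subset X$ be the locus where all homogeneous coordinates are non-zero. Let $U_\infty\subset X^\circ(\RR)$ be the set of admissible solutions, and let $U_p\subset X^\circ(\QQ_p)$ be the set of $p$-good solutions. These sets are open, and $U_\infty$ is non-empty.

We claim that every $U_p$ is non-empty. For $p\mid b$ this follows from Proposition~\ref{prop:integral}(2) and Lemma~\ref{lem:good}(1). For $p\nmid b$ choose an odd index $j$ such that $p\nmid\Theta_{j'}$ for all $j'\neq j$, and put
\[A'=A\cap\{H_{j-1}=H_{j+1}=1\}.\]
By \eqref{eq:three} this is an affine space of dimension at least $5$, and none of the other coordinates vanishes identically on its space of directions. On that space $q$ is non-degenerate, and hence isotropic over $\QQ_p$ \cite[Chapter~IV]{Se}. The points at infinity of $X\cap\bar A'$ thus form a smooth quadric with a Zariski dense set of $\QQ_p$-points. Pick one at which all $H_i$ with $i\neq j\pm1$ are non-zero. At this point $X\cap\bar A'$ is smooth and transverse to the hyperplane at infinity. So the point is a limit of solutions in $A'(\QQ_p)$. Those close to it satisfy $|H_i|_p>1$ for all $i\neq j\pm1$, and they are $p$-good by Lemma~\ref{lem:good}(1). This proves the claim.

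Take $\Sigma$ from Lemma~\ref{lem:good}, and let $Z$ be the union of the linear spaces
\[\{H_i=H_\infty=0\}\qquad\text{and}\qquad\{H_i=H_{i'}-\sigma H_\infty=0\},\]
where $i\neq i'$ are even indices and $\sigma\in\Sigma$. By \eqref{eq:three} each of them meets $\bar A$ in codimension two. A smooth quadric of dimension at least $3$ contains no linear space as a divisor. Therefore $\dim(Z\cap X)\leq\dim X-2$.

Let $p$ be large, and suppose that the reduction of $H\in X^\circ(\QQ_p)$ avoids $Z$. If none of $H_0,H_2,\dots,H_k$ vanishes at the reduction, then $|H_i|_p\geq1$ for all $i$ and Lemma~\ref{lem:good}(1) applies. If one of them vanishes, then $H_\infty$ does not, and we are in the situation of Lemma~\ref{lem:good}(2). In both cases $H\in U_p$.

By Lemma~\ref{lem:quadric} there is a rational solution $H$ which is admissible and $p$-good for all $p$. Proposition~\ref{prop:reduction} gives the required manifold. Its second Betti number is at least $2k-n$, and $k$ can be taken arbitrarily large.
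\end{proof}

Corollary~\ref{cor:rational} follows by choosing $\alpha$ of the given degree and any real number field $K\neq\QQ$ containing it.

\section{An obstruction in dimension five}
\label{sec:five}

We start with the example from Section~\ref{sec:toric}, where the sign of the conjugate can be seen directly.

\begin{example}[The manifold $Y^{2,1}$ -- continued]
The function $4(2-t)/(1-t^2)^2$ of Example~\ref{exp:running} has a second critical point at $(4+\sqrt{13})/3$. This is larger than $2$, so the critical value is negative. Accordingly $46-13\sqrt{13}<0$.
\end{example}

In general we use the following facts from \cite{MSY08}; see also \cite{CoSz}. Let $S$ be a simply connected Sasaki-Einstein $5$-manifold. Its cone, with the vertex added, is a normal affine threefold with an effective action of the complexification of $T$. Let $M$ be the character lattice and $R=\bigoplus_{u\in M}R_u$ the coordinate ring. Then $R_0=\CC$, and $\xi$ is positive on all non-zero weights. For $\zeta$ near $\xi$ put
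\begin{equation}\label{eq:character}
V(\zeta)=\lim_{\varepsilon\to0^+}\varepsilon^3\sum_{u\in M}e^{-\varepsilon\langle\zeta,u\rangle}\dim R_u.
\end{equation}
Then $\nu(S)=V(\xi)$. Moreover, $\xi$ is a critical point of $V$ on the affine hyperplane $\langle\zeta,u_0\rangle=3$, where $u_0\in M\otimes\QQ$ is the weight of the holomorphic volume form.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Passing to the universal cover multiplies $\nu(S)$ by a positive integer and does not change $K(S)$. So let $S$ be simply connected. If the rank is one, then $K(S)=\QQ$ and there is nothing to prove.

Otherwise there are a pointed rational polyhedral cone $C\subset\RR^3$ and a rational linear surjection $\pi\colon\RR^3\to M\otimes\RR$ with
\[V(\zeta)=\int_Ce^{-\langle\zeta,\pi(u)\rangle}\,du.\]
In rank three the variety is toric, and $C$ is the weight cone. In rank two the action has complexity one (see \cite{Su} for a study of such $5$-manifolds). By \cite{AH} we then have $R_u=H^0(Y,\lfloor\mathfrak D(u)\rfloor)$. Here $Y$ is a smooth projective curve and $\mathfrak D$ is a concave, rational, piecewise linear function from the weight cone to the divisors on $Y$, of positive degree in the interior. The Riemann-Roch theorem gives $\dim R_u=\deg\mathfrak D(u)+O(1)$. So we may take $C=\{(u,y)\mid0\leq y\leq\deg\mathfrak D(u)\}$.

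Triangulating $C$ shows that $V$ is a rational function over $\QQ$. Its denominator is a product of forms $\langle\zeta,\pi(u)\rangle$, where $u$ runs through rational generators of the edges of $C$. These forms do not vanish at $\xi$, and hence not at any Galois conjugate of $\xi$. Let $\phi\colon K(S)\to\RR$ be an embedding other than the inclusion and put $\zeta=\phi(\xi)$. Then $\zeta\neq\xi$ is another critical point of $V$ on the same hyperplane. The rational function $f(\tau)=V(\xi+\tau(\zeta-\xi))$ therefore satisfies
\[f'(0)=f'(1)=0,\qquad f(1)=\phi(\nu(S)).\]

Consider the polygon $\Pi=\{u\in C\mid\langle\xi,\pi(u)\rangle=1\}$ and the non-zero affine function $s=\langle\zeta-\xi,\pi(\cdot)\rangle$ on it. We have seen that $1+s$ does not vanish at any vertex of $\Pi$. For small $\tau$ the value $f(\tau)$ is a fixed positive multiple of $\int_\Pi(1+\tau s)^{-3}$. As $f'(0)=0$, the function $s$ has mean zero, so its range $[s_-,s_+]$ satisfies $s_-<0<s_+$. Integrating along the level sets of $s$ gives
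\[f(\tau)=\int_{s_-}^{s_+}h(s)(1+\tau s)^{-3}\,ds\qquad\text{for }\tau\in\mathcal I=(-1/s_+,-1/s_-).\]
Here $h\geq0$ is concave and piecewise affine, and it breaks only at values of $s$ at vertices. In particular $f$ is strictly convex on $\mathcal I$. Its only critical point there is $0$, and so $1\notin\mathcal I$.

For $s_-<\sigma<s_+$ let $T_\sigma$ be the tent function which vanishes at $s_\pm$ and has its peak, of height $1$, at $\sigma$. For $\sigma=s_\pm$ let $T_\sigma$ be the affine function which is $1$ at $\sigma$ and $0$ at the other end point. In both cases
\[\int_{s_-}^{s_+}T_\sigma(s)(1+\tau s)^{-3}\,ds=\frac{s_+-s_-}{2(1+\tau s_-)(1+\tau s_+)(1+\tau\sigma)}.\]
By concavity $h$ is a positive linear combination of finitely many $T_{\sigma_l}$, where the $\sigma_l$ are values of $s$ at vertices. With $\chi(\tau)=\tau(1+\tau s_-)(1+\tau s_+)$ we obtain
\[\chi(\tau)f(\tau)=\sum_l\frac{c_l\,\tau}{1+\tau\sigma_l},\qquad c_l>0.\]
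Differentiating at $\tau=1$ and using $f'(1)=0$ gives
\[\chi'(1)\,f(1)=\sum_l\frac{c_l}{(1+\sigma_l)^2}>0.\]
The cubic $\chi$ has negative leading coefficient and three distinct real roots, of which the outer two are the end points of $\mathcal I$. So $\chi'<0$ outside $\mathcal I$, and we conclude that $\phi(\nu(S))=f(1)<0$.

Now put $F=\QQ(\nu(S))$. By what we have shown, the inclusion $F\subset\RR$ has exactly one real extension to $K(S)$. The non-real extensions come in conjugate pairs, so $[K(S):F]$ is odd. Consequently every other real embedding of $F$ extends to a real embedding of $K(S)$, and hence sends $\nu(S)$ to a negative number.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The vertex of the cone over a Sasaki-Einstein manifold $S$ of dimension $2n-1$ is a klt singularity with local volume $n^n\nu(S)$, by \cite{LX}. So (1) implies (2). By Theorem~\ref{thm:main}, (3) implies (1).

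It remains to see that (2) fails for $n=3$. By the stable degeneration theorem \cite{LX,XZ25}, a klt threefold singularity has the same local volume as some K-semistable Fano cone of dimension three. This volume is $27\,V(\xi)$, where $V$ is given by \eqref{eq:character} and $\xi$ minimises $V$ among the Reeb vectors on a rational hyperplane $\langle\zeta,u_0\rangle=3$. The proof of Theorem~\ref{thm:five} used only these properties and the normality of the cone. So the local volume has no positive conjugate other than itself. In particular, it is not a rational multiple of $2+\sqrt2$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:five} gives only a necessary condition, and we do not determine which numbers occur in dimension $5$. Nor do we know whether an irregular Sasaki-Einstein $5$-manifold can have rational normalised volume. If it does, then $K(S)$ has exactly one real embedding.
\end{remark}

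\appendix
\section{Prescribing critical values}
\label{sec:interpolation}

We prove Lemma~\ref{lem:interpolation}. Throughout, $b=1$ and $v$ runs through the archimedean places of $K$ other than $\iota$. We write $K_\RR=\RR\times\prod_vK_v$, where $K_v$ is $\RR$ or $\CC$, and we let $\alpha_v$ be the image of $\alpha$ in $K_v$. Let $r$ be the number of real $v$, and fix $B>0$ with $|\alpha_v|<B\alpha$ for all $v$.

\medskip
\noindent\textbf{Step (i) -- a first approximation.}
Let $|c|<1$ and let $g_0$ be positive, concave and piecewise affine on $[-1,1]$. Then $\hat g_0$ is strictly convex on $(-1,1)$ and tends to infinity at both ends. Let $t_*$ be the point where it attains its minimum, and put $\lambda=\hat g_0(t_*)/\alpha$. Note that $|\lambda\alpha_v|<B\hat g_0(0)$.

We claim that $c$ and $g_0$ can be chosen such that, for the real $v$, there are distinct points $\tau_v>1$ with $-1/\tau_v$ not a breakpoint of $g_0$ and
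\begin{equation}\label{eq:start}
\begin{aligned}
&\hat g_0(\tau_v)>\lambda\alpha_v&&\text{if $n$ is even,}\\
&\hat g_0(\tau_v)=\lambda\alpha_v,\quad\hat g_0'(\tau_v)>0&&\text{if $n$ is odd.}
\end{aligned}
\end{equation}

Let $n$ be even, so that $c=0$, and put $f=1+s$. By \eqref{eq:closed} the leading term of $\hat f$ at $\tau=1$ is a positive multiple of $(1-\tau)^{2-n}$. Hence there are $r$ points $\tau_v>1$ with $\hat f(\tau_v)>B\hat f(0)$. We obtain $g_0$ by adding a small positive constant to $f$.

Let $n$ be odd, so that $n\geq5$. Let $G$ be a finite positive linear combination of functions $\min\{x,\beta\}$ with $\beta>0$. For $y<0$ put
\[U_G(y)=\int_0^\infty G(x)\,x\,(x-y)^{-n}\,dx.\]
This extends to a rational function. With $C^{-1}=(n-1)(n-2)(n-3)$, a single term $\min\{x,\beta\}$ contributes
\[U_\beta(y)=C\big(2y^{3-n}-2(\beta-y)^{3-n}-(n-3)\beta(\beta-y)^{2-n}\big).\]
From this we read off two facts. For $y\to\infty$ we have $y^{n-2}U_G(y)=-A+O(1/y)$ with $A>0$. For $\beta\to\infty$ the functions $U_\beta$ converge to $2Cy^{3-n}$, locally uniformly on $\CC^*$.

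Call a positive zero of $U_G$ \emph{rising} if it is not a breakpoint of $G$ and $U_G'$ is positive there. For small $\eta>0$ the function $U_G+2C\eta y^{3-n}$ has a rising zero near each rising zero of $U_G$. It has one more, of size about $A/(2C\eta)$, because after multiplication by $y^{n-2}$ and the substitution $y=y'/\eta$ it converges to $-A+2Cy'$. All these zeros persist in $U_G+\eta U_\beta$ for large $\beta$. By induction there is a $G$ for which $U_G$ has $r$ rising zeros. Choose disjoint compact intervals $Y_v\subset(0,\infty)$ around them, free of breakpoints, on which $U_G'>0$.

For the moment take $c=1$, and put $f(s)=G((1+s)/\varepsilon)$ with $\varepsilon>0$ small. Substituting $x=(1+s)/\varepsilon$ and $\tau=1/(1-\varepsilon y)$ gives
\[\varepsilon^{n-2}\tau^n\hat f(\tau)=U_G(y)-(\max G)\int_{2/\varepsilon}^\infty x\,(x-y)^{-n}\,dx.\]
This holds for $y<0$, and then as an identity of rational functions. So $\varepsilon^{n-2}\hat f(\tau)$, as a function of $y$, converges to $U_G$ in $C^1(Y_v)$, whereas $\hat f(0)\leq2\max G$ stays bounded. For small $\varepsilon$ we therefore have $r$ disjoint compact intervals in $(1,\infty)$ on which $\hat f'>0$ and on which $\hat f$ runs from below $-B\hat f(0)$ to above $B\hat f(0)$. These strict inequalities survive if we decrease $c$ slightly and add a small positive constant to $f$. Let $g_0$ be the resulting function. The intermediate value theorem gives the points $\tau_v$ in \eqref{eq:start}.

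For the complex places $v$ we choose further points $\tau_v>1$, such that all $\tau_v$ are distinct and no $-1/\tau_v$ is a breakpoint of $g_0$.

\medskip
\noindent\textbf{Step (ii) -- the effect of a breakpoint near $-1/\tau_v$.}
Put $\theta_v=0$ for real $v$ and $\theta_v=\sqrt{-1}$ for complex $v$. For small $\delta>0$ define $t\in K_\RR$ by
\[t_\iota=t_*,\qquad t_v=\tau_v+\delta\theta_v.\]
Its conjugates are distinct. For fixed real $x\neq\theta_v$ let $\kappa_{v,x}=\kappa_\sigma$ with $\sigma=-1/(\tau_v+\delta x)$. As $\delta\to0$, formula \eqref{eq:closed} shows that $\delta^{n-2}\hat\kappa_{v,x}(\tau_v+\delta\theta)$ converges to $C_v(x-\theta)^{2-n}$, locally uniformly in $\theta\in\CC\setminus\{x\}$. Here
\[C_v=\frac{w(-1/\tau_v)\,\tau_v^{\,n-4}}{(n-1)(n-2)}>0.\]
Hence
\begin{equation}\label{eq:limit}
\big(\delta^{n-2}\hat\kappa_{v,x}(t_v),\,\delta^{n-1}\hat\kappa_{v,x}'(t_v)\big)\longrightarrow
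\psi_v(x):=C_v\Big(\frac{1}{(x-\theta_v)^{n-2}},\frac{n-2}{(x-\theta_v)^{n-1}}\Big).
\end{equation}
At the other components of $t$ the values of $\hat\kappa_{v,x}$ and $\hat\kappa'_{v,x}$ have finite limits.

Let $e_v=1$ if $v$ is real and $n$ is odd, and let $e_v=0$ otherwise. Define $u_v\in K_v^2$ by
\[u_v=(\hat g_0(\tau_v)-\lambda\alpha_v,\,0)\quad\text{if }e_v=0,\qquad
u_v=(0,\,\hat g_0'(\tau_v))\quad\text{if }e_v=1.\]
We claim that there is a finite set $X_v\subset\RR\setminus\{\theta_v\}$ such that the vectors $\psi_v(x)$, $x\in X_v$, span $K_v^2$ over $\RR$, and $u_v$ is a linear combination of them with all coefficients positive.

For real $v$ take $X_v=\{\pm1\}$. Then $\psi_v(\pm1)$ equals $C_v(1,\pm(n-2))$ for even $n$ and $C_v(\pm1,n-2)$ for odd $n$. The claim follows from \eqref{eq:start}.

For complex $v$ we have $\int_\RR\psi_v(x)\,dx=0$, because $n-2\geq2$. No non-zero real linear form on $\CC^2$ vanishes on all $\psi_v(x)$, as one sees from the poles at $\pm\sqrt{-1}$. Hence no such form is non-negative on all $\psi_v(x)$. So these vectors generate $\CC^2$ as a convex cone, and finitely many of them suffice. The negative of their sum is then a non-negative combination of them. Therefore $0$, and with it every vector, is a combination with positive coefficients.

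\medskip
\noindent\textbf{Step (iii) -- solving the equations.}
With real unknowns $\beta_0$, $\beta_1$ and $\gamma_{v,x}$ we set
\[g=g_0+\delta^{n-2}(\beta_0+\beta_1s)-\sum_v\sum_{x\in X_v}\delta^{n-2+e_v}\gamma_{v,x}\,\kappa_{v,x}.\]
The condition $(\hat g(t),\hat g'(t))=(\lambda\alpha,0)$ is equivalent to the inhomogeneous linear system
\begin{align*}
\big(\delta^{-e_v}(\hat g(t_v)-\lambda\alpha_v),\ \delta^{1-e_v}\hat g'(t_v)\big)&=0\qquad\text{for all }v,\\
\delta^{2-n}\big(\hat g(t_*)-\lambda\alpha,\ \hat g'(t_*)\big)&=0.
\end{align*}
By \eqref{eq:start}, \eqref{eq:limit} and the choice of $t_*$ and $\lambda$, all its coefficients converge as $\delta\to0$. In the limit the first line becomes
\[u_v=\sum_{x\in X_v}\gamma_{v,x}\,\psi_v(x).\]
In the second line the coefficient matrix of $(\beta_0,\beta_1)$ has determinant $-n(M_0M_2-M_1^2)$, where $M_l=\int_{-1}^1s^lw(s)(1+t_*s)^{-n-1}ds$. This is non-zero by the Cauchy-Schwarz inequality.

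By Step (ii) the limit system has a surjective linear part and a solution with all $\gamma_{v,x}>0$. The same then holds for small $\delta$, with solutions converging to this one. The resulting function $g$ is concave, and it is positive because it is close to $g_0$. It satisfies (1) and (2) of Lemma~\ref{lem:interpolation}, and the surjectivity gives (3).

If the number of breakpoints of $g$ is odd, subtract a small positive multiple of one further $\kappa_\sigma$, where $1+t\sigma$ is a unit. By (3) we can restore $E(g)=0$ by adding a small element of $\G$. This completes the proof of Lemma~\ref{lem:interpolation}.\qed

\end{document}
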